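\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bW}{\mathbb{W}_2}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hA}{\widehat{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of homogenisation for discrete transport]{A short proof of homogenisation for one-dimensional discrete optimal transport}
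\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gladbach, Kopfer, Maas and Portinale proved that the dynamical transport metrics on periodic meshes of the circle converge to a multiple of the Kantorovich metric $\bW$, the factor being given by a cell problem. This paper gives a short and elementary proof of their theorem, for all meshes and all admissible means. For the lower bound we move the mesh points to positions dictated by the cell problem and apply the Cauchy--Schwarz inequality. For the upper bound we reduce to Dirac masses and connect them by an explicit travelling wave. The argument also bounds the error: on a mesh with $N$ periods of $K$ cells it is at most $43K/\sqrt N$, whatever the measures, the cell sizes and the means.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Benamou--Brenier formula \cite{BB} describes the Kantorovich metric through a least action principle. Its counterparts on finite graphs, introduced in \cite{Maas,Mielke,CHLZ}, provide gradient flow structures for Markov chains and a notion of discrete Ricci curvature \cite{EM}. When the graph comes from a fine mesh, the discrete metric need not be close to the continuous one, because oscillations of the density on the scale of the cells can lower the action. For periodic meshes of the circle, the size of this effect was determined by Gladbach, Kopfer, Maas and Portinale \cite{GKMP20}.

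Our purpose is to give a simpler proof of their theorem. We first describe the setting, which is that of \cite{GKMP20}.

\subsection*{Continuous optimal transport}

Let $\cS^1=\R/\Z$ with its geodesic distance $\sd$. The Kantorovich metric on the set $\cP(\cS^1)$ of Borel probability measures is given by
\[
 \bW^2(\mu_0,\mu_1)=\inf_\gamma\int_{\cS^1\times\cS^1}\sd^2(x,y)\dd\gamma(x,y),
\]
where $\gamma$ ranges over the couplings of $\mu_0$ and $\mu_1$. In particular $\bW\le\frac12$.

\subsection*{Discrete optimal transport on periodic meshes}

A mesh $\cT$ consists of $K\ge1$ cells $[r_k,r_{k+1})$, where $0=r_0<\dots<r_K=1$, together with points $z_k\in(r_k,r_{k+1})$. We put $\pi_k=r_{k+1}-r_k$ and $d_{k,k+1}=z_{k+1}-z_k$, with $z_K=z_0+1$. (About the numbers $d_{k,k+1}$ we only use that they are positive with sum at most $1$.) Each interface carries an \emph{admissible mean}, that is, a concave and $1$-homogeneous function $\theta_{k,k+1}:[0,\infty)^2\to[0,\infty)$ with $\theta_{k,k+1}(1,1)=1$. No symmetry, smoothness or continuity at the boundary is assumed.

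For $N\ge3$, divide $\cS^1$ into the \emph{periods} $\hA_n=[\frac nN,\frac{n+1}N)$ and place a scaled copy of $\cT$ in each. The resulting mesh $\cT_N$ has the cells
\[
 A_i=\Big[\frac{n+r_k}N,\frac{n+r_{k+1}}N\Big),\qquad i=nK+k,\quad 0\le n<N,\quad 0\le k<K .
\]
Throughout, $i$ is read modulo $NK$, and quantities indexed by $k$ are extended $K$-periodically. We write $\cP(\cT)$ and $\cP(\cT_N)$ for the probability vectors indexed by $k$ and by $i$, and $J(i)\in\R$ for a flux from $A_i$ to $A_{i+1}$. The discrete energy is
\[
 \cA_N(m,J)=\frac1N\sum_{i=0}^{NK-1}d_{i,i+1}\,
 \frac{J(i)^2}{\theta_{i,i+1}\big(\frac{Nm(i)}{\pi_i},\frac{Nm(i+1)}{\pi_{i+1}}\big)},
\]
with the conventions $0/0=0$ and $a/0=+\infty$ for $a>0$. The discrete transport metric is defined by
\[
 \cW_N^2(m_0,m_1)=\inf\int_0^1\cA_N(m_t,J_t)\dd t .
\]
The competitors are the continuous curves $(m_t)_{t\in[0,1]}$ in $\cP(\cT_N)$ from $m_0$ to $m_1$, paired with integrable fluxes $(J_t)_{t\in[0,1]}$ such that, in the sense of distributions,
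\begin{equation}\label{eq:CE}
 \ddt m_t(i)+J_t(i)-J_t(i-1)=0\qquad\text{for all }i .
\end{equation}

\subsection*{The discrete-to-continuous limit}

Gigli and Maas \cite{GM} proved convergence to $\bW$ for uniform grids on the torus. Gladbach, Kopfer and Maas \cite{GKM} showed that on general meshes this convergence is essentially equivalent to an isotropy condition. Without that condition, the limit involves the \emph{effective mobility}
\begin{equation}\label{eq:cell}
 c^\star=c^\star(\theta,\cT):=\inf_{\alpha\in\cP(\cT)}h(\alpha),\qquad
 h(\alpha):=\sum_{k=0}^{K-1}\frac{d_{k,k+1}}{\theta_{k,k+1}\big(\frac{\alpha_k}{\pi_k},\frac{\alpha_{k+1}}{\pi_{k+1}}\big)} .
\end{equation}
Let $P_N:\cP(\cS^1)\to\cP(\cT_N)$ be the projection $(P_N\mu)(i)=\mu(A_i)$.

\begin{theorem}[Main result]\label{thm:main}
For every mesh $\cT$, all admissible means, all $N\ge3$ and all $\mu_0,\mu_1\in\cP(\cS^1)$,
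\begin{equation}\label{eq:main}
 \Big|\cW_N(P_N\mu_0,P_N\mu_1)-\sqrt{c^\star}\,\bW(\mu_0,\mu_1)\Big|\le\frac{43K}{\sqrt N}.
\end{equation}
Consequently, as $N\to\infty$, we have $\cW_N(P_N\mu_0,P_N\mu_1)\to\sqrt{c^\star}\,\bW(\mu_0,\mu_1)$ uniformly in $\mu_0,\mu_1$, and the spaces $(\cP(\cT_N),\cW_N)$ converge to $(\cP(\cS^1),\sqrt{c^\star}\,\bW)$ in the Gromov--Hausdorff sense.
\end{theorem}

The two convergence statements form \cite[Theorem 1.1]{GKMP20}. Apart from textbook facts on $\bW$ and on the Gromov--Hausdorff distance, the only result we quote is the Benamou--Brenier inequality \eqref{eq:BB}.

\begin{remark}[Earlier proofs]
In \cite{GKMP20} the lower bound is proved by regularising a discrete curve in three ways, and establishing five regularity estimates which allow each period to be compared with \eqref{eq:cell}. The upper bound there uses smoothed $\bW$-geodesics, Lipschitz estimates for the means, and an a priori bound from \cite{GKM}. Later work treats periodic graphs in any dimension \cite{GKMP23,PQ} and stationary random graphs \cite{GK}. These results are much more general, and we do not recover them. The proof in \cite{GKMP23} keeps the threefold regularisation and adds flux correctors and a compactness theorem, while \cite{GK} uses a blow-up argument with tangent measures.

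The proof below needs no regularisation in time, no uniform bounds on densities or fluxes, no regularity of the means, and no compactness for curves. The main reason is the dual form of the cell problem in Proposition~\ref{prop:dual}. It applies to arbitrary mass distributions and does not involve the flux, so there is no need to make the flux almost constant on each period.
\end{remark}

\begin{remark}[Origin of the ingredients]
Distributing the mass within each period according to a competitor in \eqref{eq:cell} is the idea behind the upper bound in \cite{GKMP20}. Convolution with an exponential kernel was used by Slep\v cev and Warren \cite{SW} to compare nonlocal transport metrics with $\bW$, also with a square-root error. Reducing to Dirac masses by convexity is the usual route to \emph{coarse} upper bounds, and Lemma~\ref{lem:apriori} is known; see \cite{Maas,EM,GKM,GK}. Spreading the flux along the edges and applying the Cauchy--Schwarz inequality gives a coarse lower bound in \cite{GK}. Finally, the points $y_i$ in Section~\ref{sec:lower} are a version of the harmonic coordinates of linear homogenisation \cite{Kozlov}. Our contribution is to observe that these coarse arguments yield the sharp constant once they are carried out in suitable coordinates.
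\end{remark}

\begin{remark}[Rate of convergence]
We are not aware of an earlier error bound in this setting, and we do not claim that \eqref{eq:main} is optimal. For rates in related problems see \cite{IL}, on a discretisation of the dual transport problem, and \cite{DEHZ}, on transport in a continuous periodic medium.
\end{remark}

\subsection*{Heuristics}

The following picture motivates the proof but is not used in it. View the terms of $h(\alpha)$ as $K$ resistances in series. An optimal $\alpha$ then provides two ways to subdivide a period: in proportion to the masses, or in proportion to the resistances. Integrating a slowly varying density over the first subdivision produces the optimal oscillation, which gives the upper bound. In the second subdivision, optimality of $\alpha$ means that no distribution of mass can travel at mean speed $v$ with energy less than $c^\star v^2$ per unit mass, which gives the lower bound.

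In both directions we pass between discrete and continuous objects through one kernel of width $\eps$. It displaces mass by about $\eps$, and its relative variation over a period is about $1/(N\eps)$. The two errors balance at $\eps=N^{-1/2}$.

\subsection*{Organisation of the paper}

Section~\ref{sec:prel} introduces the kernel and proves the elementary properties of $\cW_N$. Section~\ref{sec:cell} derives the dual form of the cell problem. The lower and upper bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and combined in Section~\ref{sec:GH}.

\section{Preliminaries}
\label{sec:prel}

\subsection{Continuous optimal transport on the circle}

We use one half of the Benamou--Brenier formula \cite{BB}; see also \cite[Chapter 8]{AGS}. If $(\rho_t)_{t\in[0,1]}$ is a weakly continuous curve of positive probability densities on $\cS^1$, and $j\in L^1([0,1]\times\cS^1)$ satisfies $\partial_t\rho+\partial_xj=0$ in the sense of distributions, then
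\begin{equation}\label{eq:BB}
 \bW^2(\rho_0,\rho_1)\le\int_0^1\int_{\cS^1}\frac{j_t(x)^2}{\rho_t(x)}\dd x\dd t .
\end{equation}

From now on $N$ is fixed, and we set
\[
 \eps:=\frac1{\sqrt N},\qquad \eta(x):=\frac1{2\eps}\sum_{p\in\Z}e^{-|x+p|/\eps}.
\]
Then $\eta$ is a positive Lipschitz probability density on $\cS^1$, and
\begin{gather}
 \eta(x)\le e^{\eps}\eta(y)\qquad\text{whenever }\sd(x,y)\le\tfrac1N, \label{eq:ratio}\\
 \int_{\cS^1}\sd^2(0,x)\,\eta(x)\dd x\le2\eps^2 . \label{eq:moment}
\end{gather}
Indeed, \eqref{eq:ratio} holds term by term for real $x,y$ with $|x-y|\le\frac1N=\eps^2$, and $2\eps^2$ is the second moment of $\frac1{2\eps}e^{-|x|/\eps}$ on $\R$.

\subsection{The discrete energy}

We absorb the geometry of the mesh into the functions
\[
 g_k(a,b):=\frac1{d_{k,k+1}}\,\theta_{k,k+1}\Big(\frac a{\pi_k},\frac b{\pi_{k+1}}\Big),\qquad a,b\ge0 .
\]
For non-negative vectors $m\in\R^{NK}$ and $\alpha\in\R^K$ we abbreviate $g_i[m]=g_i(m(i),m(i+1))$ and $g_k[\alpha]=g_k(\alpha_k,\alpha_{k+1})$. Thus
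\[
 \cA_N(m,J)=\sum_i\frac{J(i)^2}{N^2g_i[m]},\qquad h(\alpha)=\sum_k\frac1{g_k[\alpha]} .
\]
Each $g_k$ is concave and $1$-homogeneous, hence superadditive:
\[
 g_k(a+a',b+b')\ge g_k(a,b)+g_k(a',b').
\]
As $g_k\ge0$, it follows that $g_k$ is non-decreasing in both variables. Since $\pi_k,\pi_{k+1}\le1$, we get $g_k(1,1)\ge g_k(\pi_k,\pi_{k+1})=1/d_{k,k+1}\ge1$, and so $g_k(a,b)\ge\min\{a,b\}$. Moreover,
\[
 0<1/g_0(1,1)\le c^\star\le h(\pi)\le1 .
\]

\subsection{A priori bounds}

Let $\delta_i\in\cP(\cT_N)$ denote the unit mass on the cell $A_i$.

\begin{lemma}[Elementary properties of $\cW_N$]\label{lem:apriori}\
\begin{enumerate}[(i)]
\item $\cW_N$ is symmetric and satisfies the triangle inequality, and $\cW_N^2$ is jointly convex.
\item If $x$ lies in the same period as $A_i$, and $z$ in the same period as $A_{i'}$, then
\[
 \cW_N(\delta_i,\delta_{i'})\le6K\Big(\sd(x,z)+\frac2N\Big).
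\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Symmetry follows by reversing time. Running curves of actions $a^2$ and $b^2$ one after the other, in times $\tau$ and $1-\tau$, costs $a^2/\tau+b^2/(1-\tau)$. The infimum over $\tau$ is $(a+b)^2$, which gives the triangle inequality. The function $(g,J)\mapsto J^2/g$ is convex and is non-increasing in $g$, so $\cA_N$ is convex. As \eqref{eq:CE} is linear, $\cW_N^2$ is convex too.

(ii) Let $u_t=3t^2-2t^3$. The curve $m_t=(1-u_t)\delta_i+u_t\delta_{i+1}$ solves \eqref{eq:CE} with $J_t(i)=\dot u_t$ and all other fluxes zero. Since $u_t\ge t^2$ and $1-u_t\ge(1-t)^2$,
\[
 \dot u_t^2=36\,t^2(1-t)^2\le36\min\{1-u_t,u_t\}\le36\,g_i[m_t].
\]
Hence $\cW_N(\delta_i,\delta_{i+1})\le6/N$ for every $i$. A shortest arc from $x$ to $z$ meets at most $N\sd(x,z)+2$ periods, so at most $K(N\sd(x,z)+2)$ such steps lead from $\delta_i$ to $\delta_{i'}$.
\end{proof}

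\section{Analysis of the effective mobility}
\label{sec:cell}

The following inequality is the first-order optimality condition for \eqref{eq:cell}. We work with a minimising sequence, since the means may be discontinuous at the boundary of $[0,\infty)^2$.

\begin{proposition}[Dual form of the cell problem]\label{prop:dual}
There exist $\ell_0,\dots,\ell_{K-1}>0$ with sum $1$ such that, for every $m\in[0,\infty)^{NK}$,
\begin{equation}\label{eq:dual}
 c^\star\sum_i\ell_i^2\,g_i[m]\le\sum_im(i).
\end{equation}
\end{proposition}

\begin{proof}
Take $\alpha^p\in\cP(\cT)$ with $h(\alpha^p)\to c^\star$. Since $1/h(\alpha^p)\le g_k[\alpha^p]\le g_k(1,1)$, we may assume that $g_k[\alpha^p]\to G_k\in(0,\infty)$ for each $k$. Then $\sum_k1/G_k=c^\star$, so the numbers $\ell_k:=1/(c^\star G_k)$ have sum $1$.

Given $m$, fold it into one period: put $a_k=\sum_nm(nK+k)$ and $|a|=\sum_ka_k=\sum_im(i)$. For $s\ge0$, insert $(\alpha^p+sa)/(1+s|a|)$ into \eqref{eq:cell}. Using homogeneity and superadditivity, and letting $p\to\infty$, we find
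\[
 c^\star\le(1+s|a|)\sum_k\frac1{G_k+s\,g_k[a]} .
\]
Equality holds at $s=0$, so the derivative of the right-hand side at $s=0$ is non-negative. This says that $\sum_kg_k[a]/G_k^2\le c^\star|a|$, or equivalently
\[
 c^\star\sum_k\ell_k^2\,g_k[a]\le|a| .
\]
Finally, $(a_k,a_{k+1})=\sum_n\big(m(nK+k),m(nK+k+1)\big)$, also for $k=K-1$ because the indices are cyclic. Superadditivity gives $g_k[a]\ge\sum_ng_{nK+k}[m]$, and \eqref{eq:dual} follows.
\end{proof}

\section{Proof of the lower bound}
\label{sec:lower}

Define points $y_i$ by $y_0=0$ and $y_{i+1}=y_i+\ell_i/N$. Then $y_{nK}=n/N$, so $y_i$ lies in the same period as $A_i$. To $m\in\cP(\cT_N)$ and a flux $J$ we associate the functions
\begin{equation}\label{eq:embed}
 \rho(x):=\sum_im(i)\,\eta(x-y_i),\qquad
 j(x):=\sum_iJ(i)\int_{y_i}^{y_{i+1}}\eta(x-y)\dd y .
\end{equation}
Note that $\rho$ is a positive probability density.

\begin{proposition}[Energy of the embedded pair]\label{prop:embed}
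We have
\[
 c^\star\int_{\cS^1}\frac{j(x)^2}{\rho(x)}\dd x\le e^{3\eps}\cA_N(m,J).
\]
\end{proposition}

\begin{proof}
We may assume that all terms $E_i:=J(i)^2/(N^2g_i[m])$ of $\cA_N(m,J)$ are finite, so that $|J(i)|=N\sqrt{E_i\,g_i[m]}$. Fix $x$ and write $w_i=\eta(x-y_i)$. By \eqref{eq:ratio}, the $i$-th integral in \eqref{eq:embed} is at most $e^\eps w_i\ell_i/N$. The Cauchy--Schwarz inequality therefore gives
\[
 j(x)^2\le e^{2\eps}\Big(\sum_iw_i\ell_i\sqrt{E_i\,g_i[m]}\Big)^2
 \le e^{2\eps}\Big(\sum_iw_iE_i\Big)\Big(\sum_i\ell_i^2\,w_i\,g_i[m]\Big).
\]
Put $\widetilde m(i)=w_im(i)$. Since $w_i\le e^\eps w_{i+1}$, homogeneity and monotonicity show that $w_ig_i[m]\le e^\eps g_i[\widetilde m]$. By \eqref{eq:dual} applied to $\widetilde m$, whose total mass is $\rho(x)$, the last factor above is at most $e^\eps\rho(x)/c^\star$. Thus
\[
 c^\star\,\frac{j(x)^2}{\rho(x)}\le e^{3\eps}\sum_i\eta(x-y_i)\,E_i ,
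\]
and it remains to integrate over $x$.
\end{proof}

\begin{theorem}[Lower bound for $\cW_N$]\label{thm:lower}
For all $\mu_0,\mu_1\in\cP(\cS^1)$,
\[
 \sqrt{c^\star}\,\bW(\mu_0,\mu_1)\le e^{3\eps/2}\,\cW_N(P_N\mu_0,P_N\mu_1)+5\eps .
\]
\end{theorem}

\begin{proof}
Let $(m_t,J_t)_t$ be any competitor for $\cW_N(P_N\mu_0,P_N\mu_1)$, and define $(\rho_t,j_t)$ by \eqref{eq:embed}. Summation by parts and \eqref{eq:CE} yield
\begin{align*}
 \partial_xj_t(x)&=\sum_iJ_t(i)\big(\eta(x-y_i)-\eta(x-y_{i+1})\big)\\
 &=\sum_i\big(J_t(i)-J_t(i-1)\big)\eta(x-y_i)=-\partial_t\rho_t(x).
\end{align*}
The densities $\rho_0$ and $\rho_1$ do not depend on the competitor. Hence \eqref{eq:BB} and Proposition~\ref{prop:embed} give
\[
 c^\star\,\bW^2(\rho_0,\rho_1)\le e^{3\eps}\,\cW_N^2(P_N\mu_0,P_N\mu_1).
\]
For $t\in\{0,1\}$, one obtains $\rho_t$ from $\mu_t$ by moving the mass of each $A_i$ to $y_i$ and then convolving with $\eta$. By \eqref{eq:moment}, $\bW(\mu_t,\rho_t)\le\frac1N+\sqrt2\,\eps\le\frac52\eps$. Since $c^\star\le1$, the triangle inequality completes the proof.
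\end{proof}

\section{Proof of the upper bound}
\label{sec:upper}

Fix any $\alpha\in\cP(\cT)$ with $h(\alpha)<\infty$, and define points $s_i$ by $s_0=0$ and $s_{i+1}=s_i+\alpha_i/N$. The intervals $B_i=[s_i,s_{i+1})$, some of which may be empty, partition $\cS^1$, and $B_i$ is contained in the same period as $A_i$. The \emph{wave} centred at $x\in\cS^1$ is the measure $M^x\in\cP(\cT_N)$ given by
\[
 M^x(i):=\int_{B_i}\eta(z-x)\dd z .
\]

\begin{proposition}[Cost of moving and of creating a wave]\label{prop:wave}
For all $x,y\in\cS^1$,
\begin{align}
 \cW_N(M^x,M^y)&\le e^\eps\sqrt{h(\alpha)}\;\sd(x,y), \label{eq:move}\\
 \cW_N(P_N\delta_x,M^x)&\le21K\eps . \label{eq:create}
\end{align}
\end{proposition}

\begin{proof}
Choose $v\in\R$ with $|v|=\sd(x,y)$ and $y=x+v$ modulo $1$. Set
\[
 m_t:=M^{x+tv},\qquad J_t(i):=v\,w_i,\qquad\text{where }w_i=w_i(t):=\eta(s_{i+1}-x-tv).
\]
Then $\ddt m_t(i)=-v(w_i-w_{i-1})$, which is \eqref{eq:CE}.

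Let $i=nK+k$. The intervals $B_i$, $B_{i+1}$ and $\hA_n$ have lengths $\alpha_k/N$, $\alpha_{k+1}/N$ and $1/N$, and all three lie within distance $1/N$ of $s_{i+1}$. By \eqref{eq:ratio}, together with the monotonicity and homogeneity of $g_k$,
\[
 g_i[m_t]\ge e^{-\eps}\,\frac{w_i}N\,g_k[\alpha]
 \qquad\text{and}\qquad
 \frac{w_i}N\le e^\eps\int_{\hA_n}\eta(z-x-tv)\dd z .
\]
The integrals on the right add up to $1$ when summed over $n$. Therefore
\[
 \cA_N(m_t,J_t)=\sum_i\frac{v^2w_i^2}{N^2g_i[m_t]}
 \le e^\eps v^2\sum_k\frac1{g_k[\alpha]}\sum_n\frac{w_{nK+k}}N
 \le e^{2\eps}v^2h(\alpha),
\]
which proves \eqref{eq:move}.

For \eqref{eq:create}, write $M^x=\sum_iM^x(i)\,\delta_i$. Both parts of Lemma~\ref{lem:apriori} give
\begin{align*}
 \cW_N^2(P_N\delta_x,M^x)&\le\sum_i\int_{B_i}\cW_N^2(P_N\delta_x,\delta_i)\,\eta(z-x)\dd z\\
 &\le36K^2\int_{\cS^1}\Big(\sd(x,z)+\frac2N\Big)^2\eta(z-x)\dd z .
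\end{align*}
By Minkowski's inequality and \eqref{eq:moment}, the square root of the last expression is at most $6K(\sqrt2\,\eps+2\eps^2)\le21K\eps$.
\end{proof}

\begin{theorem}[Upper bound for $\cW_N$]\label{thm:upper}
For all $\mu_0,\mu_1\in\cP(\cS^1)$,
\[
 \cW_N(P_N\mu_0,P_N\mu_1)\le e^\eps\sqrt{c^\star}\,\bW(\mu_0,\mu_1)+42K\eps .
\]
\end{theorem}

\begin{proof}
Go from $P_N\delta_x$ to $P_N\delta_y$ by way of $M^x$ and $M^y$. Applying Proposition~\ref{prop:wave} and then taking the infimum over $\alpha$, we obtain
\[
 \cW_N(P_N\delta_x,P_N\delta_y)\le e^\eps\sqrt{c^\star}\,\sd(x,y)+42K\eps .
\]
If $\gamma$ is a coupling of $\mu_0$ and $\mu_1$, then $(P_N\mu_0,P_N\mu_1)=\int(P_N\delta_x,P_N\delta_y)\dd\gamma(x,y)$. This is a finite convex combination, so the convexity of $\cW_N^2$ and Minkowski's inequality yield
\begin{align*}
 \cW_N(P_N\mu_0,P_N\mu_1)&\le\Big(\int\cW_N^2(P_N\delta_x,P_N\delta_y)\dd\gamma(x,y)\Big)^{1/2}\\
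 &\le e^\eps\sqrt{c^\star}\Big(\int\sd^2(x,y)\dd\gamma(x,y)\Big)^{1/2}+42K\eps .
\end{align*}
Now minimise over $\gamma$.
\end{proof}

\section{Proof of the Gromov--Hausdorff convergence}
\label{sec:GH}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $D=\sqrt{c^\star}\,\bW(\mu_0,\mu_1)$, so that $D\le\frac12$. As $\eps\le1$, we have $e^{-3\eps/2}\ge1-\frac32\eps$ and $e^\eps\le1+2\eps$. Theorems~\ref{thm:lower} and~\ref{thm:upper} thus give
\[
 D-6\eps\le\cW_N(P_N\mu_0,P_N\mu_1)\le D+43K\eps ,
\]
which implies \eqref{eq:main}.

The Gromov--Hausdorff distance between two metric spaces is half the infimum of the distortions of the correspondences between them \cite[Theorem 7.3.25]{BBI}. Since $P_N$ is onto, its graph is a correspondence, and by \eqref{eq:main} its distortion is at most $43K/\sqrt N$. Hence
\[
 d_{\mathrm{GH}}\Big(\big(\cP(\cT_N),\cW_N\big),\big(\cP(\cS^1),\sqrt{c^\star}\,\bW\big)\Big)\le\frac{43K}{2\sqrt N}\longrightarrow0 .\qedhere
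\]
\end{proof}

\begin{remark}[The discrete spaces are compact metric spaces]
This familiar fact holds for all admissible means. Indeed, $|J(i)|^2\le N^2g_i(1,1)\,\cA_N(m,J)$, so \eqref{eq:CE} gives $\|m_0-m_1\|_1\le C\,\cW_N(m_0,m_1)$. Conversely, leaving the common mass of $m_0$ and $m_1$ in place and using Lemma~\ref{lem:apriori} gives $\cW_N^2(m_0,m_1)\le C\,\|m_0-m_1\|_1$. In both bounds $C$ is independent of $m_0$ and $m_1$. Thus $\cW_N$ is a metric which induces the usual topology on the simplex $\cP(\cT_N)$.
\end{remark}

\end{document}
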